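\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\overline\alpha}
\newcommand{\la}{\underline\alpha}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

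\begin{document}

\title{Beyond tautness: a sharp threshold for patterns in $\cB$-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF\subseteq\N$ be closed under taking divisors. For every $k\ge2$ we determine the exact exponent $\alpha_k<1$ such that growth of $\sum_{n\le x,\,n\in\cF}1/n$ like $(\log x)^\alpha$ with $\alpha>\alpha_k$ forces $\cF$ to contain infinitely many translates of each admissible $k$-tuple. For twins $\alpha_2=0.833\dots$, and $1-\alpha_k\sim(\log k)^2/(8k^2)$.

Keller proved that the $\cB$-free subshift $X_\eta$ of a taut set $\cB$ equals the subshift $X_\varphi$ coded by the window, and that it is hereditary if it is proximal. We extend both statements to a class of sets that we call \emph{log-taut}, in which the $\cB$-free numbers may have density zero. Log-tautness is equivalent to every block occurring with logarithmic frequency $(\log x)^{-o(1)}$. Both statements fail if the exponent in its definition is lowered by any amount.
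\end{abstract}
{\renewcommand\thefootnote{}
\footnotetext{\emph{MSC 2020 classification:} 37B10, 11B05, 11N25, 11N36.}
\footnotetext{\emph{Keywords:} $\cB$-free dynamics, sets of multiples, tautness, admissible tuples, sieve methods.}}

\section{Introduction and results}

A set $\cB\subseteq\N\setminus\{1\}$ splits the integers into the \emph{set of multiples} $\cM_\cB:=\bigcup_{b\in\cB}b\Z$ and the set $\cF_\cB:=\Z\setminus\cM_\cB$ of \emph{$\cB$-free numbers}; see \cite{Hall,DKKL} for background. We take $\cB$ to be \emph{primitive}: no element divides another. The sets $\cF_\cB\cap\N$ are exactly the non-empty \emph{divisor-closed} subsets of $\N$.

We ask which finite patterns must occur in $\cF_\cB$. For taut sets this was answered by Keller \cite{Keller19}, by an argument that depends on positive density. With no hypothesis at all the question contains the prime tuples conjecture, because $\{1,2,3,5,7,11,\dots\}$ is divisor-closed. Here we determine how thin a divisor-closed set can be before a given pattern may disappear.

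\subsection{A threshold for divisor-closed sets}

We use the following notions.
\begin{itemize}
\item For $A\subseteq\Z$ let $\Psi_A(x):=\sum_{n\in A,\,1\le n\le x}1/n$ and $A/q:=\{n\in\N:qn\in A\}$. The \emph{lower} and \emph{upper exponents} of $A$ are
\[
\la(A):=\liminf_{x\to\infty}\frac{\log\Psi_A(x)}{\log\log x},\qquad
\ua(A):=\limsup_{x\to\infty}\frac{\log\Psi_A(x)}{\log\log x}.
\]
We write $\alpha(A)$ when they agree. Sets of positive logarithmic density have exponent $1$.
\item Linear forms $L_i(n)=a_in+b_i$ ($a_i\in\N$, $b_i\in\Z$, $1\le i\le k$) are \emph{admissible} if they are pairwise non-proportional and no prime divides all values of $L_1\cdots L_k$. Given such forms and a set $\cF$, put
\[
\mathcal N(\cF):=\{n\in\N:L_1(n),\dots,L_k(n)\in\cF\}.
\]
\item Let $Q(\lambda):=1-\lambda+\lambda\log\lambda$, and define for $k\ge2$
\begin{equation}\label{eq:def}
\lambda_k:=\max_{0<\mu<1}\frac{(k-1)(1-\mu)}{\log(1+\mu^{1-k})},\qquad
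c_k:=Q(\lambda_k),\qquad \alpha_k:=1-c_k .
\end{equation}
Then $\alpha_2=0.833\dots$, $\alpha_3=0.917\dots$, and $c_k\sim(\log k)^2/(8k^2)$ by Lemma~\ref{lem:const}.
\end{itemize}

\begin{theorem}\label{thm:threshold}
Let $k\ge2$ and let $L_1,\dots,L_k$ be admissible.
\begin{compactenum}[(i)]
\item If $\cF\subseteq\N$ is divisor-closed and $\ua(\cF)>\alpha_k$, then $\mathcal N(\cF)$ is infinite. If $\alpha(\cF)=1$, then $\alpha(\mathcal N(\cF))=1$.
\item For each $C\in\N$ there is a divisor-closed set $\cF\supseteq\{1,\dots,C\}$ such that $\mathcal N(\cF)$ is finite and $\alpha(\cF/q)=\alpha_k$ for all $q\in\cF$. In particular $\alpha(\cF)=\alpha_k$.
\end{compactenum}
\end{theorem}

For example, a divisor-closed set with $\Psi_\cF(x)\ge(\log x)^{0.84}$ for arbitrarily large $x$ contains infinitely many pairs $n,n+2$, and this is false with $0.83$ in place of $0.84$.

\subsection{Consequences for $\cB$-free subshifts}

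Let $\eta:=\1_{\cF_\cB}\in\{0,1\}^\Z$, let $X_\eta$ be its orbit closure under the shift, and let $\nu_\eta$ be the Mirsky measure, which records the logarithmic frequencies of the blocks of $\eta$. For a profinite integer $\zeta\in\Zh$ define $\varphi(\zeta)\in\{0,1\}^\Z$ by
\[
\varphi(\zeta)_n=1\iff\zeta+n\notin b\Zh\ \text{ for all }b\in\cB .
\]
Then $X_\varphi:=\overline{\varphi(\Zh)}$ is the subshift coded by the window in \cite{KKL,Keller19}. A subshift is \emph{hereditary} if it is closed under replacing ones by zeros. The set $\cB$ is \emph{Behrend} if $\cF_\cB$ has density zero, and \emph{taut} if it contains no dilate of a Behrend set. By Behrend's inequality \cite[Cor.~0.14]{Hall}, $\cB$ is taut exactly when $\cF_\cB/q$ has positive logarithmic density for all $q\in\cF_\cB\cap\N$. The following is known.
\begin{enumerate}[(A)]
\item Always $\supp(\nu_\eta)\subseteq X_\eta\subseteq X_\varphi$. If $\cB$ is taut, both inclusions are equalities. If moreover $\cB$ has an infinite pairwise coprime subset (that is, $X_\eta$ is proximal), then $X_\eta$ is hereditary \cite[Thms.~3 and~4]{Keller19}. Earlier versions assumed light tails \cite{DKKL,KKL}.
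\item Conversely, $\supp(\nu_\eta)=X_\eta$ implies that $\cB$ is taut \cite{KPL}.
\item\label{it:her} If $\cB$ has an infinite pairwise coprime subset, then $X_\varphi$ is hereditary \cite[Cor.~1]{Keller21}. Every Behrend set has such a subset \cite[Thm.~3.7]{DKKL}.
\item Keller asks in \cite{Keller21} how far $X_\eta$ can differ from $X_\varphi$ when $\cB$ is not taut. They differ when $\cB$ is the set of all primes. They agree for certain Behrend sets of primes constructed in \cite{KLZ}.
\end{enumerate}
To our knowledge, tautness is the most general criterion available so far for $X_\eta=X_\varphi$ and for heredity. We call $\cB$ \emph{log-taut} if
\[
\alpha(\cF_\cB/q)=1\qquad\text{for all }q\in\cF_\cB\cap\N .
\]
Taut sets are log-taut, but not conversely. If $P$ is a set of primes with $\sum_{p\in P}1/p=\infty$ and $\sum_{p\in P,\,p\le x}1/p=o(\log\log x)$, then $P$ and $\{pp':p,p'\in P\}$ are Behrend, and they are log-taut by Lemma~\ref{lem:S}. The next theorem is the counterpart of (A) and (B) for this class.

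\begin{theorem}\label{thm:blocks}
For a primitive set $\cB$ the following are equivalent.
\begin{compactenum}[(a)]
\item $\cB$ is log-taut.
\item For each block of $X_\varphi$, the set of positions where it occurs in $\eta$ has exponent $1$.
\item For each block of $X_\eta$, the set of positions where it occurs in $\eta$ has exponent $1$.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{thm:main}
If $\cB$ is log-taut, then $X_\eta=X_\varphi$ and $\eta$ is recurrent. If in addition $\cB$ has an infinite pairwise coprime subset, then $X_\eta$ is hereditary.
\end{theorem}

Since $\alpha_k\to1$, the last theorem shows that the exponent $1$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
For each $k\ge2$ there is a primitive Behrend set $\cB$ with $\alpha(\cF_\cB/q)=\alpha_k$ for all $q\in\cF_\cB\cap\N$ such that $X_\eta\ne X_\varphi$ and $X_\eta$ is not hereditary.
\end{theorem}

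\begin{remark}
\begin{compactenum}[a)]
\item By (B), the equality $\supp(\nu_\eta)=X_\eta$ cannot be extended beyond taut sets. Theorem~\ref{thm:blocks} takes its place. We do not claim that log-tautness is necessary for $X_\eta=X_\varphi$.
\item The proof of Theorem~\ref{thm:threshold}(i) uses several known ideas. Choosing a scale at which $\cF$ loses little mass goes back to Davenport and Erd\H{o}s \cite{DE}. Treating the $k$ forms one at a time is the vector sieve of Br\"udern and Fouvry \cite{BF}. The unknown set $\cF$ is removed by a Cauchy--Schwarz argument of Daboussi--K\'atai type \cite{Katai}. To gain a power of $\log x$ we average over products of many primes, as Pilatte \cite{Pilatte} does for a different problem. Here these products are random divisors of an element of $\cF$, and $\alpha_k$ is the point at which their entropy just compensates for the sparseness of the other $k-1$ conditions. The estimate behind part (ii) resembles those for integers with a large shifted prime divisor \cite{EW,Ford}.
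\end{compactenum}
\end{remark}

\section{Proof of Theorem~\ref{thm:threshold}}

Throughout this section $h:=k-1$. We write $\omega(n)$ for the number of distinct prime factors of $n$, $\phi$ for Euler's function, and $V(t):=\prod_{p\le t}(1-1/p)$. An integer is \emph{$t$-smooth} if all its prime factors are $\le t$, and \emph{$t$-rough} if none is. We put $\Ent(\rho):=-\rho\log\rho-(1-\rho)\log(1-\rho)$.

\subsection{Preliminaries}

The symbols $\PP$ and $\EE$ refer to Haar measure on $\Zh$. Let $s_t(n):=\prod_{p\le t}p^{v_p(n)}$, so that $\PP(s_t=U)=V(t)/U$ for $t$-smooth $U$. Besides Mertens' theorems we use four standard results.

\begin{compactenum}[(S1)]
\item \emph{Harris' inequality} \cite{Harris}. Two decreasing functions of the independent variables $v_p(n)$ are non-negatively correlated. A decreasing and an increasing function are non-positively correlated.
\item \emph{The fundamental lemma} \cite[Ch.~6]{FI}. From a residue class mod $q$ remove $k_p\le\min(K,p-1)$ classes mod $p$ for each $p\le y$, $p\nmid q$. For $s\ge1$, the number of remaining $n\in[1,N]$ is
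\[
\frac Nq\prod_p\Big(1-\frac{k_p}p\Big)\big(1+O_K(e^{-s})\big)+O_K\big(y^s(s\log y)^K\big).
\]
\item \emph{The lower bound linear sieve} \cite{Iwaniec}, \cite[Chs.~11--12]{FI}. Let $P$ be a set of primes below $p$, and let $s$ be real. There are $\xi_e\in\{0,\pm1\}$, supported on squarefree $e\le p^s$ composed of primes in $P$, such that $\sum_{e\mid n}\xi_e\le\1[\text{no prime in $P$ divides }n]$ and, uniformly as $p\to\infty$,
\[
\sum_e\frac{\xi_e}e\ge\big(1-e^{3-s}-o(1)\big)\prod_{\ell\in P}\Big(1-\frac1\ell\Big).
\]
For $s<3$ take $\xi=0$. For $s\ge3$ the cited theorem has $f(s)$ in place of $1-e^{3-s}$, where $f\le1\le F$ are the linear sieve functions. With Dickman's function $\varrho(t)\le1/\Gamma(t+1)$ one has $F(s)-f(s)=2e^\gamma\varrho(s-1)/s\le2e^\gamma/\Gamma(s+1)\le e^{3-s}$.
\item \emph{The Nair--Tenenbaum bound} \cite{NT}. For admissible $L_j$ and multiplicative $0\le f_j\le1$, with a constant depending only on the forms,
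\[
\sum_{X<n\le2X}\prod_jf_j(L_j(n))\ll X\exp\Big(\sum_j\sum_{p\le X}\frac{f_j(p)-1}p\Big)\qquad(X\text{ large}).
\]
\end{compactenum}

For divisor-closed $\cF$ let $S_\cF(t):=\PP(s_t\in\cF)$. The next lemma is a form of Behrend's inequality; compare \cite{Ruzsa}.

\begin{lemma}\label{lem:S}
For divisor-closed $\cF,\cF'$ and $t\ge2$,
\[
V(t)\Psi_\cF(t)\le S_\cF(t)\le\frac{\Psi_\cF(t)}{\log t},\qquad S_{\cF\cap\cF'}(t)\ge S_\cF(t)S_{\cF'}(t).
\]
In particular, if $\cF$ and $\cF'$ have exponent $1$, then so has $\cF\cap\cF'$.
\end{lemma}

\begin{proof}
We have $V(t)\Psi_\cF(t)=\PP(s_t\in\cF,\ s_t\le t)$. This is at most $S_\cF(t)$. By (S1) it is at least $S_\cF(t)\PP(s_t\le t)\ge S_\cF(t)V(t)\log t$. The last inequality is (S1) again.
\end{proof}

The quotient in \eqref{eq:def} is less than $1$ and tends to $0$ at both ends of $(0,1)$. Let $\mu_k$ be a maximum point. Differentiation gives
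\begin{equation}\label{eq:mu}
\lambda_k\log(1+\mu_k^{-h})=h(1-\mu_k),\qquad\lambda_k=\mu_k(1+\mu_k^h).
\end{equation}

\begin{lemma}\label{lem:const}
For all $k\ge2$ we have $\lambda_k>0.48$ and $c_k\le0.167$. With $v:=7+\log h$,
\begin{equation}\label{eq:num}
(1-c)(2hv)^{-c}>\Big(1-\frac1k\Big)\Big(1+\frac{0.027}h\Big)\qquad(0\le c\le c_k).
\end{equation}
Moreover $c_k\sim(\log k)^2/(8k^2)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:num} decreases in $c$. For $k\le9$ insert the following values of $\mu$ in \eqref{eq:def}.
\[
\begin{array}{l|cccccccc}
k&2&3&4&5&6&7&8&9\\\hline
\mu&.36&.5&.6&.64&.68&.7&.74&.75\\
\lambda_k\ge&.481&.621&.694&.742&.775&.799&.818&.834\\
c_k\le&.167&.0832&.0525&.0366&.0275&.0218&.0177&.0147\\
\text{left side}\ge&.536&.689&.772&.825&.860&.883&.901&.915\\
\text{right side}\le&.514&.676&.757&.806&.838&.861&.879&.892
\end{array}
\]
In general, substituting $\mu=e^{-a/h}$ gives
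\begin{equation}\label{eq:a}
1-\lambda_k=\min_{a>0}\frac{\log(1+e^{-a})+\big(a-h(1-e^{-a/h})\big)}{\log(1+e^a)} .
\end{equation}
Let $h\ge9$ and $a=\log h$. Then $1-\lambda_k\le\sigma:=(a/2+1/a)/h\le0.173$, so $c_k\le0.54\sigma^2<0.017$. Hence
\[
-h\log\big((1-c_k)(2hv)^{-c_k}\big)\le0.54\Big(\frac a2+\frac1a\Big)^2e^{-a}\big(1.02+a+\log(14+2a)\big).
\]
For $a\ge\log9$ the right side has logarithmic derivative at most $\frac23-1+\frac15<0$, and at $a=\log9$ it is below $0.89$. On the other hand
\[
h\log\frac{h+1}{h+0.027}\ge\frac{0.973h}{h+0.52}>0.91 .
\]
This proves \eqref{eq:num}.

Finally fix $\theta\in(0,1)$. If $a\le(1-\theta)\log h$, the first summand in \eqref{eq:a} contributes $\gg h^{\theta-1}/\log h$. For larger $a$ the second contributes at least $(1-\theta-o(1))(\log h)/(2h)$, because $1-(1-e^{-t})/t$ increases and is $\sim t/2$ at $0$. Thus $1-\lambda_k\sim(\log k)/(2k)$, and the asymptotic formula for $c_k$ follows.
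\end{proof}

Fix a divisor-closed set $\cF$ and $c\in(0,c_k)$. Call $x\ge3$ a \emph{record} if the function $R(t):=\Psi_\cF(t)/(\log t)^{1-c}$ satisfies $R(x)\ge1$ and $R(x)\ge R(t)$ for $3\le t\le x$. For $\rho\in(0,1)$ put
\[
B(\lambda):=c+Q(\rho\lambda)-Q(\lambda)=c+\rho\lambda\log\rho+(1-\rho)\lambda(1-\log\lambda),\qquad B^*:=\max_{Q(\lambda)\le c}B(\lambda).
\]

\begin{proposition}\label{prop:core}
Suppose that
\begin{equation}\label{eq:entropy}
\lambda\Ent(\rho)>hB(\lambda)\qquad\text{whenever }Q(\lambda)\le c .
\end{equation}
Then, as $x\to\infty$ through records,
\[
\sum_{n\in\mathcal N(\cF),\ \sqrt x<n\le x^2}\frac1n\ge(\log x)^{1-kB^*-o(1)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i), assuming Proposition~\ref{prop:core}]
Let $\ua(\cF)>\alpha_k$ and choose $c\in(1-\ua(\cF),c_k)$. Then $R$ is unbounded, so there are arbitrarily large records. It suffices to verify \eqref{eq:entropy} for $\rho:=\mu_k/\lambda_k$. By \eqref{eq:mu}, $1-\rho=(1+\mu_k^{-h})^{-1}$ and $\rho=(1-\rho)\mu_k^{-h}$. Therefore
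\[
\lambda_k\Ent(\rho)=\lambda_k\log(1+\mu_k^{-h})+h\mu_k\log\mu_k=hQ(\mu_k).
\]
So $G(\lambda):=\lambda\Ent(\rho)-h\big(Q(\rho\lambda)-Q(\lambda)\big)$ satisfies $G(\lambda_k)=hc_k$. Its derivative
\[
G'(\lambda)=\Ent(\rho)-h\rho\log\rho+h(1-\rho)\log\lambda
\]
increases, and $\lambda_kG'(\lambda_k)=h(1-\mu_k+\lambda_k\log\lambda_k)\ge hc_k>0$. If $Q(\lambda)\le c$, then $\lambda>\lambda_k$, and so $G(\lambda)\ge hc_k>hc$. This is \eqref{eq:entropy}.

Now let $\alpha(\cF)=1$. If $\rho$ is close to $1$, then $\Ent(\rho)>hQ(\rho)$. Hence \eqref{eq:entropy} holds for small $c$, and $B^*\to Q(\rho)$ as $c\to0$. For large $X$ let $x$ maximize $R$ on $[3,\sqrt X]$. Then $(\log x)^c\gg R(x)\ge(\log X)^{c-o(1)}$, so $x$ is a record with $\log x=(\log X)^{1-o(1)}$. The proposition gives $\la(\mathcal N(\cF))\ge1-kB^*$. Let $c\to0$ and then $\rho\to1$.
\end{proof}

\subsection{Sieve majorants for the large primes}

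We begin the proof of Proposition~\ref{prop:core}. By \eqref{eq:num} we can fix $\tau\in(0,1/10)$ such that
\begin{equation}\label{eq:tau}
1-c\ge\Big(1-\frac1k+2\tau\Big)K,\qquad K:=\Big(\frac{2hv}{1-4\tau}\Big)^c\Big(1+\frac{0.027}h\Big).
\end{equation}
Next $\eps>0$ is taken sufficiently small, and then $x$ is a sufficiently large record. Implied constants may depend on the forms and on $c,\rho,\tau$, but not on $\eps$. The symbol $o(\cdot)$ refers to $x\to\infty$ with $\eps$ fixed. Set
\[
T:=\log\log x,\quad y_0:=e^{T^2},\quad y:=x^\eps,\quad D:=x^{(1-4\tau)/(2h)},\quad z:=D^{1/v},\quad I:=(x^{1-\tau},x].
\]
Write $S=S_\cF$ and $A:=\Psi_\cF(x)/\log x\ge e^{-cT}$. Since $x$ is a record, Lemma~\ref{lem:S} gives
\begin{equation}\label{eq:St}
S(t)\le A\,(\log x/\log t)^c\qquad(3\le t\le x).
\end{equation}
For $y$-smooth $U$ abbreviate $\PP(U):=\PP(s_y=U)=V(y)/U$. Let $n^{(t)}$ be the product of the distinct primes in $(y,t]$ that divide $n$.

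\begin{lemma}\label{lem:maj}
For each $y$-smooth $U\in\cF$ there is a function $w_U(n)=\sum_{d\mid n}c_U(d)$ on $\Zh$ with the following properties. The coefficients satisfy $|c_U(d)|\le2^{\omega(d)}$ and are supported on squarefree $d\le D$ composed of primes in $(y,z]$. Moreover
\[
w_U(n)\ge\1_\cF(Un^{(z)})\qquad\text{and}\qquad\sum_{U\in\cF}\PP(U)\,\EE w_U\le KA .
\]
\end{lemma}

\begin{proof}
Consider the squarefree $b>1$ composed of primes in $(y,z]$ for which $Ub\notin\cF$ but $Ub/p_b\in\cF$, where $p_b$ is the largest prime factor of $b$. The events $E_b:=\{n^{(p_b)}=b\}$ partition $\{Un^{(z)}\notin\cF\}$. Apply (S3) to the primes in $(y,p_b)$ that do not divide $b$, with $s_b:=\log(D/b)/\log p_b$. This gives a function
\[
m_b(n):=\1[b\mid n]\sum_{e\mid n}\xi_e\le\1_{E_b}(n)\qquad\text{with}\qquad\EE m_b\ge(1-e^{3-s_b}-o(1))\PP(E_b).
\]
Then $w_U:=1-\sum_bm_b$ is a majorant of the required form, and
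\[
\EE w_U\le\PP(Un^{(z)}\in\cF)+\sum_be^{3-s_b}\PP(E_b)+o(1).
\]
Multiply by $\PP(U)$ and sum over $U\in\cF$. The terms $o(1)$ give $o(S(y))=o(A)$. Since $s_y(n)n^{(z)}=s_z(n)$ outside an event of probability $O(1/y)$, the first terms give at most $S(z)+o(A)$.

If $p_b=p$, then $e^{3-s_b}=e^{4-\log D/\log p}(b/p)^{1/\log p}$. So these $b$ contribute at most
\[
\frac{e^{4-\log D/\log p}}p\,\EE\Big[\1_\cF\big(s_y(n)n^{(p-1)}\big)\,\big(n^{(p-1)}\big)^{1/\log p}\Big].
\]
By (S1), the expectation is at most
\[
\big(S(p)+O(1/y)\big)\prod_{\ell<p\text{ prime}}\Big(1+\frac{\ell^{1/\log p}-1}\ell\Big)\le\big(S(p)+O(1/y)\big)\exp\Big(\int_0^1\frac{e^t-1}t\,dt+o(1)\Big).
\]
The integral is less than $1.318$, and $e^{5.318}<205$. Now use \eqref{eq:St} and sum over $p\in(y,z]$ in the variable $s=\log D/\log p$. We obtain
\[
\sum_{U\in\cF}\PP(U)\EE w_U\le A\Big(\frac{\log x}{\log z}\Big)^c\Big(1+205\int_v^\infty e^{-s}\Big(\frac sv\Big)^c\frac{ds}s+o(1)\Big).
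\]
The last integral is at most $e^{-v}/v$, and $205e^{-v}/v<0.0268/h$.
\end{proof}

For a function $f$ of $g\in\N$ define
\[
\langle f\rangle:=\frac1{\tau V(y)\log x}\sum_{g\in I,\ g\ y\text{-rough}}\frac{f(g)}g,\qquad\text{and put}\quad d_U:=\langle\1_\cF(Ug)\rangle .
\]
Then $d_U\le\langle1\rangle\ll1$. Let $\cP$ be the set of primes in $(y_0,y]$.

\begin{lemma}\label{lem:U}
There are an integer $r=\lambda T\le3T$ with $Q(\lambda)\le c+o(1)$ and a set $\cU\subseteq\cF$ of $y$-smooth numbers $U\le x^{\sqrt\eps}$ with $\PP(\cU):=\sum_{U\in\cU}\PP(U)\ge e^{-cT-o(T)}$, such that each $U\in\cU$ has exactly $r$ distinct prime factors in $\cP$ and satisfies
\begin{equation}\label{eq:profit}
d_U\ge\Big(1-\frac1k+\tau\Big)\EE w_U .
\end{equation}
\end{lemma}

\begin{proof}
Since $x$ is a record,
\[
\Psi_\cF(x)-\Psi_\cF(x^{1-\tau+\sqrt\eps})\ge\big(1-(1-\tau+\sqrt\eps)^{1-c}\big)\Psi_\cF(x)\ge(1-c)(\tau-\sqrt\eps)A\log x .
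\]
Markov's inequality for $\log s_y$ gives $\PP(s_y>x^{\sqrt\eps})\ll\sqrt\eps$. By (S1) and \eqref{eq:St}, the $N\in\cF\cap[1,x]$ with $s_y(N)>x^{\sqrt\eps}$ have reciprocal sum at most
\[
V(x)^{-1}\PP(s_y\in\cF,\ s_y>x^{\sqrt\eps})\ll\eps^{1/2-c}A\log x .
\]
Every other $N\in\cF\cap(x^{1-\tau+\sqrt\eps},x]$ has $N/s_y(N)\in I$. Hence
\[
\sum_{U\in\cF,\ U\le x^{\sqrt\eps}}\PP(U)d_U\ge\big(1-c-O(\eps^{1/2-c})\big)A .
\]
With Lemma~\ref{lem:maj} and \eqref{eq:tau} this yields
\[
\sum_{U\in\cF,\ U\le x^{\sqrt\eps}}\PP(U)\Big(d_U-\Big(1-\frac1k+\tau\Big)\EE w_U\Big)\ge\frac\tau2A .
\]
As $d_U\ll1$, the $U$ in this sum that satisfy \eqref{eq:profit} have total probability $\gg A\ge e^{-cT}$.

We have $\sum_{p\in\cP}1/(p-1)\le T$ and $V(y)/V(y_0)=e^{-T+o(T)}$. So the probability of exactly $r$ prime factors in $\cP$ is at most
\[
\frac{V(y)}{V(y_0)}\,\frac{T^r}{r!}\le e^{-Q(r/T)T+o(T)} .
\]
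The values $r>3T$ together have probability $O(e^{-T})$. Take the most probable of the remaining values among our $U$.
\end{proof}

\subsection{Weights from random divisors}

Let $\pi(U):=\PP(U)/\PP(\cU)$ for $U\in\cU$. Select each of the $r$ primes of $\cP$ that divide $U$ independently with probability $\rho$, and let $u$ be the product of the selected primes. Denote the law of $u$ by $\kappa_U^0$, and put
\[
\kappa_U(u):=\kappa_U^0(u)\,\1\big[|\omega(u)-\rho r|\le T^{2/3}\big].
\]
The total mass $\kappa$ of $\kappa_U$ does not depend on $U$. Moreover
\begin{equation}\label{eq:kappa}
\kappa=1-o(1),\qquad\max_u\kappa_U(u)\le e^{-\lambda\Ent(\rho)T+o(T)} .
\end{equation}
Let $\rad(n)$ be the product of the distinct primes $p\le y$ dividing $n$, so that $\PP(\rad=u)=V(y)/\phi(u)$ for squarefree $y$-smooth $u$. Our weight is
\[
\Phi(n):=\sum_{U\in\cU}\pi(U)\,\frac{\kappa_U(u)\phi(u)}{V(y)}\,w_U(n)\ge0,\qquad\text{where }u=\rad(n).
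\]
Its mean is $M:=\kappa\sum_U\pi(U)\EE w_U$. We have $\eps\ll M\ll1$, because $w_U(n)\ge1$ when $n^{(z)}=1$, and by \eqref{eq:profit}.

Define $\Phi^\sharp$ like $\Phi$, with $3^{\omega(n^{(z)})}$ in place of $w_U(n)$. Then $\Phi\le\Phi^\sharp$ and $\EE\Phi^\sharp\ll\eps^{-2}$. We factor $\Phi=\Phi_0\Phi_1$, where $\Phi_0(n):=V(y_0)^{-1}\1[n\text{ is $y_0$-rough}]$ and $\Phi_1(n)$ depends only on which primes in $(y_0,z]$ divide $n$. Likewise $\Phi^\sharp=\Phi_0\Phi_1^\sharp$.

If $\kappa_U(u)\ne0$ and $\omega(u)=j$, then
\[
\sum_{U'\in\cU,\ u\mid U'}\PP(U')\le\frac{V(y)}{V(y_0)\phi(u)}\,\frac{T^{r-j}}{(r-j)!} .
\]
Hence, by Stirling's formula,
\begin{equation}\label{eq:sup}
\sum_{U\in\cU}\pi(U)\frac{\kappa_U(u)\phi(u)}{V(y)}\le\frac{\rho^j((1-\rho)T)^{r-j}}{\PP(\cU)V(y_0)(r-j)!}\le e^{B(\lambda)T+o(T)} .
\end{equation}
A positive integer $n\le x^2$ has at most $2/\eps$ prime factors above $y$. Therefore $\Phi(n)\le e^{B(\lambda)T+o(T)}$ for these $n$.

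Let $J:=(x^{1-\tau}/C_0,\,C_0x^{1+\sqrt\eps}]$, where the constant $C_0$ is so large that $L_i(n)\in(x^{1-\tau},x^{1+\sqrt\eps}]$ implies $n\in J$ for every $i$. Put
\[
\Pi(n):=\prod_{j=1}^k\Phi(L_j(n)),\qquad\fS:=\EE\prod_{j=1}^k\Phi_0(L_j(n)).
\]
Here $\fS$ is a partial product of the singular series of the forms, so $\fS\asymp1$ by admissibility.

Fix an index $i$. For $m\in\Zh$ define
\[
\Lambda(m):=a_i\prod_{j\ne i}\Phi(L_j(n))\quad\text{if }m=L_i(n),\qquad\Lambda(m):=0\quad\text{if }m\not\equiv b_i\bmod a_i .
\]
Let $\Lambda_0$ be defined in the same way from $\Phi_0$. With $\Delta_j:=a_ib_j-a_jb_i\ne0$ we have $a_iL_j(n)=a_jm+\Delta_j$, and so
\[
\Lambda(m)=\Lambda_0(m)\prod_{j\ne i}\Phi_1(a_jm+\Delta_j).
\]
Write $\EE'$ for expectation over $g\in\Zh$ conditioned on being $y$-rough. Then $\EE'\Lambda_0(g)=\EE\,\Phi_0\Lambda_0=\fS$. Finally put
\[
\Gamma(u,u'):=\EE'\Lambda_0(ug)\Lambda_0(u'g)\ge0,\qquad\delta:=e^{-\tau/(3\eps)} .
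\]

\begin{lemma}\label{lem:means}
We have $\langle1\rangle=1+O(\delta)$. For distinct $u,u'\le x^{\sqrt\eps}$ composed of primes in $\cP$,
\begin{align}
\sum_{n\in J}\frac{\Pi(n)}n&=\big(\fS M^k+O(\delta)\big)(\tau+\sqrt\eps)\log x,\label{eq:m1}\\
\langle\Lambda(ug)\rangle&=\fS M^h+O(\delta),\label{eq:m2}\\
\langle\Lambda(ug)\Lambda(u'g)\rangle&=\Gamma(u,u')\big(M^{2h}+O(\delta)\big).\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{eq:m3}. The other formulas follow in the same way with fewer forms; for \eqref{eq:m1} note that $k\le2h$.

\emph{Passage to $\Zh$.} Expand each of the $2h$ factors $\Phi(m)$ as a linear combination of indicators of events $\{\rad(m)=u_0,\ d\mid m\}$ with $u_0\le x^{\sqrt\eps}$ and $d\le D$. Taking absolute values of the coefficients gives at most $\Phi^\sharp(m)$. Consider a product of $2h$ such indicators, together with the conditions that $g$ is $y$-rough and $ug\equiv u'g\equiv b_i\bmod a_i$. Let $q$ be $a_i^2$ times the least common multiple of the numbers $u_0$ and $d$ involved. Then
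\[
q\le a_i^2x^{2h\sqrt\eps}D^{2h}\le x^{1-3\tau}.
\]
The set $E$ defined by these conditions is a disjoint union of classes mod $q$, from each of which at most $2h+1$ classes mod $p$ are removed for every $p\le y$, $p\nmid q$. By (S2) with $y^s=x^{\tau/2}$,
\[
\#(E\cap[1,N])=N\,\PP(E)\big(1+O(e^{-\tau/(2\eps)})\big)\qquad(N\ge x^{1-2\tau}).
\]
(If some prime removes all classes, both sides vanish.) By partial summation,
\[
\langle\Lambda(ug)\Lambda(u'g)\rangle=\EE'\Lambda(ug)\Lambda(u'g)+O\big(e^{-\tau/(2\eps)}\,\EE'\Lambda^\sharp(ug)\Lambda^\sharp(u'g)\big),
\]
where $\Lambda^\sharp$ is built from $\Phi^\sharp$.

\emph{Evaluation on $\Zh$.} The primes $p\le y_0$ are independent of the others and give the factor $\Gamma(u,u')$. It remains to average the product of $\Phi_1$ over the $2h$ forms $a_jug+\Delta_j$ and $a_ju'g+\Delta_j$, $j\ne i$.

These forms are pairwise non-proportional. For two forms with the same multiplier this follows from the non-proportionality of the $L_j$. Otherwise proportionality would give $u/u'=a_{j'}\Delta_j/(a_j\Delta_{j'})$. This is impossible, since $u\ne u'$ are $y_0$-rough while the right side involves only bounded primes. So only $O(\log x)$ primes divide $uu'$ or one of the resultants.

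For $p\in(y_0,z]$ consider the vector that records which of the forms are divisible by $p$. These vectors are independent. Each is within total variation distance $O(1/p^2)$ of a vector of independent Bernoulli$(1/p)$ variables, or within $O(1/p)$ for the exceptional primes. The whole system can therefore be coupled with the independent one outside an event of probability $O(\log x/y_0)=O(e^{T-T^2})$. By \eqref{eq:sup}, the product of the $\Phi_1^\sharp$ has second moment $e^{O(T)}$ under both laws. By Cauchy--Schwarz the average is $M^{2h}+o(1)$, and the corresponding average for $\Phi_1^\sharp$ is $O(\eps^{-4h})$. As $e^{-\tau/(2\eps)}\eps^{-4h}\ll\delta$, we obtain \eqref{eq:m3}.
\end{proof}

The next lemma says that random divisors are equidistributed at the small primes.

\begin{lemma}\label{lem:char}
$\displaystyle\sum_{U\in\cU}\pi(U)\sum_{u,u'}\kappa_U^0(u)\kappa_U^0(u')\Gamma(u,u')=\fS^2+o(1)$.
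\end{lemma}

\begin{proof}
The function $\Lambda_0$ has period $q_0:=a_i\prod_{p\le y_0}p$. On the units mod $q_0$ write $\Lambda_0=\sum_\chi\widehat\Lambda(\chi)\chi$. The inner double sum equals
\[
\sum_\chi|\widehat\Lambda(\chi)|^2|\gamma_U(\chi)|^2,\qquad\gamma_U(\chi):=\prod_{p\in\cP,\ p\mid U}(1-\rho+\rho\chi(p)).
\]
The principal character contributes $\fS^2$.

Let $\chi$ be non-principal, induced by $\chi^*$ of conductor $q_\chi$. From $|L(1+1/\log y,\chi^*)|\ll\log q_\chi$ we get
\[
\sum_{p\in\cP}\frac{\operatorname{Re}\chi(p)}p\le\log\log q_\chi+O(\log T).
\]
Fix $m\in\N$ with $(1-4\rho(1-\rho))^m\le1/2$. We have $|1-\rho+\rho\chi(p)|^2=1-4\rho(1-\rho)t$ with $t=(1-\operatorname{Re}\chi(p))/2\in[0,1]$. By concavity, $1-|1-\rho+\rho\chi(p)|^{2m}\ge t/2$. Summing over all $y$-smooth $U$ gives
\[
\sum_U\PP(U)|\gamma_U(\chi)|^{2m}\le\exp\Big(-\sum_{p\in\cP}\frac{1-\operatorname{Re}\chi(p)}{4p}\Big)\le e^{-T/4+o(T)}(\log q_\chi)^{1/4}.
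\]
Since $\PP(\cU)\ge e^{-cT-o(T)}$ and $c<1/5$, H\"older's inequality yields
\[
\sum_{U\in\cU}\pi(U)|\gamma_U(\chi)|^2\le e^{-T/(20m)}\log q_\chi .
\]

It remains to sum over $\chi$. By Parseval, $\sum_\chi|\widehat\Lambda(\chi)|^2\le\max\Lambda_0^2\le T^{O(1)}$. Also $\Lambda_0$ is a product of local factors. For $p>k$, $p\nmid a_i$, the factor at $p$ is a constant times the indicator of a set that omits at most $h$ units mod $p$. So the characters with $p\mid q_\chi$ carry a proportion at most $h/(p-1)$ of the Parseval sum. Therefore
\[
\sum_\chi|\widehat\Lambda(\chi)|^2\log q_\chi\le T^{O(1)}\Big(O(1)+\sum_{p\le y_0}\frac{h\log p}{p-1}\Big)\le T^{O(1)} ,
\]
and the non-principal characters contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $Y_U(g):=\sum_u\kappa_U(u)\Lambda(ug)$. By \eqref{eq:m2}, $\langle Y_U\rangle=\fS M^h+O(\delta)$. In $\langle Y_U^2\rangle$ the diagonal terms $u=u'$ contribute, by \eqref{eq:kappa}, \eqref{eq:sup} and \eqref{eq:m2},
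\[
\sum_u\kappa_U(u)^2\langle\Lambda(ug)^2\rangle\le e^{(hB(\lambda)-\lambda\Ent(\rho))T+o(T)}=o(1).
\]
The last step uses \eqref{eq:entropy}, the bound $Q(\lambda)\le c+o(1)$, and compactness. To the other terms apply \eqref{eq:m3}, the inequality $\kappa_U\le\kappa_U^0$, and Lemma~\ref{lem:char}. This gives $\sum_U\pi(U)\langle Y_U^2\rangle\le\fS^2M^{2h}+O(\delta)$, and hence
\[
\sum_U\pi(U)\big\langle(Y_U-\fS M^h)^2\big\rangle\ll\delta .
\]
By Cauchy--Schwarz and \eqref{eq:profit},
\begin{equation}\label{eq:good}
\sum_U\pi(U)\langle\1_\cF(Ug)Y_U(g)\rangle\ge\fS M^h\sum_U\pi(U)d_U-O(\sqrt\delta)\ge\Big(1-\frac1k+\tau\Big)\fS M^k-O(\sqrt\delta).
\end{equation}

Now consider $G_i:=\sum_{n\in J}\1_\cF(L_i(n))\Pi(n)/n$. Keep only those $n$ for which $L_i(n)=ug$, with $g\in I$ $y$-rough and $u\le x^{\sqrt\eps}$ a product of distinct primes in $\cP$. This factorization is unique, and $1/n=(1+o(1))a_i/(ug)$. In the sum defining $\Phi(ug)$ keep only the $U$ with $Ug\in\cF$ and $\kappa_U(u)\ne0$. For these, divisor-closedness gives $ug\in\cF$ and $w_U(ug)\ge1$. Also $\phi(u)=(1+o(1))u$. Thus
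\[
G_i\ge(1-o(1))\,\tau\log x\sum_U\pi(U)\langle\1_\cF(Ug)Y_U(g)\rangle .
\]
This holds for each $i$. Multiply the inequality $\1_{\mathcal N(\cF)}(n)\ge\sum_i\1_\cF(L_i(n))-h$ by $\Pi(n)/n$ and sum over $J$. By \eqref{eq:good} and \eqref{eq:m1},
\[
\sum_{n\in J\cap\mathcal N(\cF)}\frac{\Pi(n)}n\ge\tau\log x\,\Big(\fS M^k\Big(k\tau-\frac{h\sqrt\eps}\tau\Big)-O(\sqrt\delta)\Big).
\]
As $M\gg\eps$ and $\delta=e^{-\tau/(3\eps)}$, the right side is $\gg\eps^k\log x$ for small $\eps$. Finally $J\subseteq(\sqrt x,x^2]$, and $\Pi(n)\le e^{kB^*T+o(T)}$ on $J$ by \eqref{eq:sup}. The proposition follows.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Write $\lambda=\lambda_k$, $\mu=\mu_k$ and $s:=(1+\mu^{-h})^{-1}$. Then
\begin{equation}\label{eq:s}
s\mu^{-h}=1-s,\qquad s^{-\lambda}=e^{h(1-\mu)} .
\end{equation}
For $t\in\N$ put $z_t:=\exp(e^t)$ and $R_t:=\lambda t-\sqrt t+C\ge C-1$. Choose $n_0$ such that all $L_j(n)>C$ for $n\ge n_0$. In every tuple we forbid the members with the most prime factors:
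\begin{align*}
\cK&:=\big\{L_i(n):n\ge n_0,\ \omega(L_i(n))=\max\nolimits_j\omega(L_j(n))\big\},\\
\cF&:=\big\{N\in\N:\ \omega(s_{z_t}(N))\le R_t\text{ for all }t\in\N,\text{ and $N$ has no divisor in }\cK\big\}.
\end{align*}
Then $\cF$ is divisor-closed, it contains $1,\dots,C$, and $\mathcal N(\cF)\subseteq[1,n_0)$. By part (i), $\ua(\cF/q)\le\ua(\cF)\le\alpha_k$.

Fix $q\in\cF$. It remains to show $\la(\cF/q)\ge\alpha_k$. Let $t_0$ be large in terms of $q$. Implied constants may now depend on $q$, $C$ and the forms, but not on $t_0$. Select each prime $p>z_{t_0}$ independently with probability $\theta_p/p$, where $\theta_p:=\lambda-(\log\log p)^{-1/4}$. For $t>t_0$ let $N_t$ be the product of the selected primes up to $z_t$. The mean of $\omega(N_t)$ is
\[
\Theta_t=\lambda(t-t_0)-\tfrac43(t^{3/4}-t_0^{3/4})+O(1)\le\lambda t-t^{3/4}.
\]
By Chernoff's bound, the event $A_t:=\{\omega(qN_t)>R_t\}$ has probability at most $e^{-\sqrt t/10}$.

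Let $B_t$ be the event that $\omega(N_t)\le R_t$ and that $qN_t$ has a divisor $d\in\cK\cap(z_{t-1},z_t]$. If $d=L_i(n)$ is as in the definition of $\cK$, then $\prod_{j\ne i}\mu^{\omega(L_j(n))-\omega(d)}\ge1$. Consequently the probability of $B_t$ is at most
\[
s^{-R_t}\sum_i\ \sum_{n\ge n_0:\ z_{t-1}<L_i(n)\le z_t}\mu^{-h\omega(L_i(n))}\,\EE\Big[\1[L_i(n)\mid qN_t]\,s^{\omega(N_t)}\Big]\prod_{j\ne i}\mu^{\omega(L_j(n))},
\]
where $\EE$ now refers to the random selection. Let $f$ be the multiplicative function with $f(p^e)=1$ for $p\mid q$, with $f(p)=(1-s)\theta_p$ for $p>z_{t_0}$, and with value $0$ at all other prime powers. For $d\le z_t$ we have $\exp\sum_{p\mid d}1/p\ll t$. So independence and \eqref{eq:s} give
\[
\mu^{-h\omega(d)}\,\EE\big[\1[d\mid qN_t]\,s^{\omega(N_t)}\big]\ll t\,e^{-(1-s)\Theta_t}\,\frac{f(d)}d .
\]
The range of $n$ is covered by $O(e^t)$ dyadic intervals. On each of them (S4) gives
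\[
\sum_n\frac{f(L_i(n))}{L_i(n)}\prod_{j\ne i}\mu^{\omega(L_j(n))}\ll e^{(1-s)\Theta_t-t-h(1-\mu)t}.
\]
By \eqref{eq:s}, the probability of $B_t$ is therefore $\ll t\,s^{-R_t}e^{-h(1-\mu)t}\ll t\,s^{\sqrt t}$.

Both bounds are summable in $t$. Fix $t_0$ so large that, with probability at least $3/4$, none of the events $A_t,B_t$ with $t>t_0$ occurs. In that case $qN_t\in\cF$ for all $t>t_0$. Indeed, the conditions on $\omega$ at the times up to $t_0$ hold because $q\in\cF$. For the same reason, a divisor of $qN_t$ in $\cK$ would have a prime factor above $z_{t_0}$, and so one of the events would occur.

Now let $t\to\infty$, so that $\Theta_t=\lambda t-o(t)$. Markov's inequality gives $N_t\le z_t^8$ with probability at least $6/7$. Chebyshev's inequality gives $\omega(N_t)\ge\lambda t-o(t)$ with probability $1-o(1)$. Since $\theta_p/(1-\theta_p/p)\le\lambda$, each value $N$ with this many prime factors has probability at most
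\[
\frac{\lambda^{\omega(N)}e^{-\Theta_t}}N\le\frac{e^{(\lambda\log\lambda-\lambda)t+o(t)}}N=\frac{e^{-\alpha_kt+o(t)}}N .
\]
All three events hold together with probability at least $1/2$. Hence $\Psi_{\cF/q}(z_t^8)\ge e^{\alpha_kt-o(t)}$, and $\la(\cF/q)\ge\alpha_k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:blocks}, \ref{thm:main} and~\ref{thm:sharp}}

If $L$ is a linear form with coprime coefficients, then $L(n),L(n+2)$ is an admissible pair. So Theorem~\ref{thm:threshold}(i) also applies to a single such form when $\alpha(\cF)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
(a)$\Rightarrow$(b). A block of $X_\varphi$ has the form $\varphi(\zeta)_1\dots\varphi(\zeta)_R$ for some $\zeta\in\Zh$. Let $I\subseteq\{1,\dots,R\}$ be the set of positions of its ones. For each other position $j$ choose an element of $\cB$ dividing $\zeta+j$, and let $\beta_0$ be the product of these elements.

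We may assume that $v_p(\zeta+i)<\infty$ for all $p\le R$ and $i\in I$. If this fails at $p$, add a high power of $p$ to the $p$-adic component of $\zeta$. This preserves $\zeta\bmod\beta_0$ and raises none of the valuations $v_p(\zeta+i)$, $i\in I$, so the block is unchanged.

Choose a multiple $\beta$ of $\beta_0$ with $v_p(\beta)>v_p(\zeta+i)$ for all $p\le R$ and $i\in I$, and choose $r\in\N$ with $r\equiv\zeta\bmod\beta$. For $j\notin I$ we have $\beta n+r+j\in\cM_\cB$ for all $n$. This settles the case $I=\emptyset$. For $i\in I$ put
\[
q_i:=\gcd(\beta,r+i),\qquad L_i(n):=\frac{\beta n+r+i}{q_i}.
\]
As $q_i$ divides $\zeta+i$, it belongs to $\cF_\cB$. The forms $L_i$ are pairwise non-proportional and have coprime coefficients. No value of any of them is divisible by a prime $p\le R$, and each has at most one root modulo a prime $p>R$. So they are admissible.

By Lemma~\ref{lem:S}, the divisor-closed set $\cF:=\bigcap_{i\in I}\cF_\cB/q_i$ has exponent $1$. By Theorem~\ref{thm:threshold}(i), so has $\mathcal N(\cF)$. For every $n\in\mathcal N(\cF)$ the block occurs in $\eta$ at the places $\beta n+r+1,\dots,\beta n+r+R$.

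(b)$\Rightarrow$(c) holds because $X_\eta\subseteq X_\varphi$.

(c)$\Rightarrow$(a). We adapt the argument of \cite{KPL} for (B). Suppose that $q\in\cF_\cB\cap\N$ is minimal with $\la(\cF_\cB/q)<1$. We claim that $\cF_\cB\cap\N$ meets every residue class $r\bmod q$. The zero class contains $q$. For another class, $d:=\gcd(r,q)$ is a proper divisor of $q$, so $\alpha(\cF_\cB/d)=1$. By Theorem~\ref{thm:threshold}(i), the form $(qn+r)/d$ takes a value in $\cF_\cB/d$. This proves the claim.

So the ones of some block $\eta_1\dots\eta_R$ cover all classes mod $q$. Every occurrence of this block contains a $\cB$-free multiple of $q$. The set of its positions therefore has lower exponent at most $\la(\cF_\cB/q)<1$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:blocks}, every block of $X_\varphi$ occurs infinitely often in $\eta$. Hence $X_\varphi\subseteq X_\eta$, and $\eta$ is recurrent. Heredity now follows from (\ref{it:her}).
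\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $P:=\{k!,2\cdot k!,\dots,k\cdot k!\}$. The forms $n+a$, $a\in P$, are admissible. Take $\cF$ from Theorem~\ref{thm:threshold}(ii) with $C=k\cdot k!+1$, and let $\cB$ consist of the elements of $\N\setminus\cF$ that are minimal under divisibility. Then $\cB$ is primitive and $\cF_\cB=\cF\cup(-\cF)$ has the stated exponents. As $\alpha_k<1$, the set $\cB$ is Behrend.

We have $1+P\subseteq\cF_\cB$. Since $-P$ is a translate of $P$, only finitely many translates of $P$ lie in $\cF_\cB$. Suppose that $X_\eta$ were hereditary. Then $\1_{1+P}\in X_\eta$, so the pattern $P$ would occur in $\eta$ surrounded by arbitrarily long runs of zeros. One of the finitely many translates would then be all of $\cF_\cB$, which is an infinite set. So $X_\eta$ is not hereditary. By (\ref{it:her}), $X_\varphi$ is hereditary, and therefore $X_\eta\ne X_\varphi$.
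\end{proof}

\end{document}
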